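# Disjunctive correctness codes truth: a short proof of the Enayat–Pakhomov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat and Pakhomov proved that compositional truth over $\mathsf{I}\Delta_0+\mathsf{Exp}$, together with the axiom that a finite disjunction is true iff one of its disjuncts is true, axiomatizes $\mathsf{CT}_0[\mathsf{PA}]$. We give a self-contained proof with a single lemma. We attach a sentence to each subset of $\{0,\dots,n-1\}$ and show in a few lines that one of these sentences is true, and that its subset is exactly the set of true sentences below $n$. All the required induction then comes from the base theory.

## 1. Introduction

Write $\mathsf{EA}$ for $\mathsf{I}\Delta_0+\mathsf{Exp}$. The theory $\mathsf{CT}^-[\mathsf B]$ extends an arithmetical theory $\mathsf B$ by Tarski's compositional axioms for a truth predicate $T$, with no induction for formulas containing $T$. Adding induction for bounded formulas containing $T$ gives $\mathsf{CT}_0[\mathsf B]$. The theory $\mathsf{CT}^-[\mathsf{PA}]$ is conservative over $\mathsf{PA}$ [KKL], while $\mathsf{CT}_0[\mathsf{PA}]$ is not [WŁ]. *Disjunctive correctness*, $\mathsf{DC}$, says that $T$ commutes with disjunctions of arbitrary finite length.

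**Theorem** (Enayat and Pakhomov [EP, Theorem 1]). *$\mathsf{CT}^-[\mathsf{EA}]+\mathsf{DC}$ and $\mathsf{CT}_0[\mathsf{PA}]$ axiomatize the same theory.*

### Earlier proofs

The original proof has two parts.

1. It proves a generalization of Visser's theorem on descending chains of truth definitions, using Gödel's second incompleteness theorem. It applies this result under $T$, through a sequence of interpretations, to obtain *internal induction*: all arithmetical induction axioms are true.
2. It uses internal induction and $\mathsf{DC}$ to show that $T$ is *piecewise coded*, meaning that every bounded part of $T$ has a code. Bounded induction follows by a folklore argument.

The simplest previous proof known to me is due to Cieśliński, Łełyk and Wcisło [CŁW, §3]. A construction inspired by Yablo's paradox [Y] gives them *sequential induction*, which is induction for $T$ along a coded sequence of sentences (their Theorem 8). They finish in either of two ways.

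- They derive sequential order induction (Theorem 10), deduce that $T$ is closed under propositional proofs (Proposition 7), and quote Cieśliński's theorem [C1] that this closure yields $\mathsf{CT}_0[\mathsf{PA}]$.
- They derive internal induction and quote the second part of the original proof (Remark 11).

They work over $\mathsf{PA}$ and remark that $\mathsf{EA}$ suffices. They also show that one direction of $\mathsf{DC}$ is already enough, a refinement not treated here. Their argument remains the one in use. Cieśliński's recent theorem on propositional soundness [C2] relies on it, and Enayat's set-theoretic version [E, §6] uses sequential induction principles and the strategy of [EP, Lemma 4.4].

### What is new

We derive piecewise coding **directly** from $\mathsf{DC}$, without first proving any induction or reflection principle for $T$.

| Proof | Intermediate results between $\mathsf{DC}$ and $\mathsf{CT}_0$ |
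|---|---|
| [EP] | generalized Visser theorem; internal induction; coding of sets defined by nonstandard formulas; piecewise coding of $T$ |
| [CŁW], first route | sequential induction; sequential order induction; closure under propositional proofs; the theorem of [C1] |
| [CŁW], second route | sequential induction; internal induction; coding of sets defined by nonstandard formulas; piecewise coding of $T$ |
| This paper | piecewise coding of $T$ |

Two ingredients are borrowed. Sentences that deny all their predecessors come from Yablo, and the sentences in [CŁW, Theorem 8] obey, up to negation, a recursion of the same shape as ours. The passage from piecewise coding to bounded induction is folklore (see [EP, Lemma 4.2]) and is proved again below.

The new idea is to index the recursion by the *candidates for the code of the truth set*. The index of any true sentence in the sequence is then the code we want. The resulting argument is about as long as the first step of [CŁW] alone. It is propositional, and it involves no formalized proofs, no diagonalization and no nonstandard formulas with free variables.

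## 2. Definitions and conventions

We use the setting of [EP]. The arithmetical language is $\{0,S,+,\cdot,<\}$, with logical symbols $\neg,\vee,\exists$. Expressions are strings over a finite alphabet and are identified with their Gödel numbers. "Sentence" means arithmetical sentence, and "$i$ is true" means $T(i)$.

The theory $\mathsf{CT}^-[\mathsf B]$ consists of $\mathsf B$ and the universal closures of the following axioms.

- $T(i)$ implies that $i$ is a sentence.
- $T(t_1=t_2)\leftrightarrow t_1^\circ=t_2^\circ$, for closed terms $t_1,t_2$ with values $t_1^\circ,t_2^\circ$.
- $T(\neg\varphi)\leftrightarrow\neg T(\varphi)$, for sentences $\varphi$.
- $T(\varphi\vee\psi)\leftrightarrow T(\varphi)\vee T(\psi)$, for sentences $\varphi,\psi$.
- $T(\exists v\,\gamma(v))\leftrightarrow\exists x\,T(\gamma(\underline x))$, for formulas $\gamma$ with the single free variable $v$. Here $\underline x$ is the numeral of $x$.

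A $\Delta_0(T)$ formula is a bounded formula of the language with $T$. The theory $\mathsf{CT}_0[\mathsf B]$ is $\mathsf{CT}^-[\mathsf B]$ plus induction for these formulas, with parameters.

The axiom $\mathsf{DC}$ says that, for every nonempty coded list $\varphi_0,\dots,\varphi_k$ of sentences,
$$T(\varphi_0\vee\dots\vee\varphi_k)\ \leftrightarrow\ \exists i\le k\ T(\varphi_i),$$
where the disjunction is grouped to the left.

We use only textbook facts about $\mathsf{EA}$ [HP, Chapters I and V].

- The usual syntactic operations are elementary. $\mathsf{EA}$ allows definitions by elementarily bounded course-of-values recursion, and it proves induction for bounded formulas with symbols for elementary functions.
- Lists are coded so that "$y$ is the $j$-th entry of $w$" is $\Delta_0$ and implies $y\le w$.
- A number $s$ is also a finite set: $i\in s$ means that the $i$-th binary digit of $s$ is $1$. This relation is $\Delta_0$. The numbers $s<2^n$ are the coded subsets of $\{0,\dots,n-1\}$, and $2^n-1$ is the full set. Deleting a member $i$ from $s$ gives the smaller number $s-2^i$.

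## 3. The proof

For a possibly empty coded list of sentences, put
$$\operatorname{None}(\varphi_1,\dots,\varphi_k):=\neg\,(0\ne0\vee\varphi_1\vee\dots\vee\varphi_k).$$
In $\mathsf{CT}^-[\mathsf{EA}]+\mathsf{DC}$, this sentence is true iff none of the $\varphi_i$ is true. This is our only use of $\mathsf{DC}$.

**Lemma.** *$\mathsf{CT}^-[\mathsf{EA}]+\mathsf{DC}$ proves $\ \forall n\,\exists c\,\forall i<n\ (i\in c\leftrightarrow T(i))$.*

*Proof.* Fix $n$. By recursion on $s<2^n$, define
$$\sigma_s:=\operatorname{None}\big(\text{the sentences } i<n \text{ with } i\notin s,\ \ \sigma_0,\dots,\sigma_{s-1}\big),$$
listing the sentences $i$ in increasing order.

This recursion does not mention $T$, and it is available in $\mathsf{EA}$. Indeed, write $|\psi|$ for the length of $\psi$. Adding $\psi$ to a list makes its $\operatorname{None}$-sentence $|\psi|+3$ symbols longer. Hence $|\sigma_s|\le|\sigma_0|+\sum_{t<s}(|\sigma_t|+3)$, which gives the elementary bound $|\sigma_s|+3\le 2^s(|\sigma_0|+3)$.

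Call $s<2^n$ a *cover* if it contains every true sentence below $n$. By the truth condition for $\operatorname{None}$,
$$\sigma_s\text{ is true}\iff s\text{ is a cover and no }\sigma_t\text{ with }t<s\text{ is true}.\tag{1}$$
It follows that
$$\text{if } s\text{ is a cover, then }\sigma_t\text{ is true for some }t\le s,\tag{2}$$
because if no $t<s$ works, then $t=s$ does.

Since $2^n-1$ is a cover, (2) gives some $c$ such that $\sigma_c$ is true. By (1), $c$ is a cover and no $\sigma_t$ with $t<c$ is true. So, by (2), no $s<c$ is a cover. Therefore every member of $c$ is true, since deleting an untrue member would leave a smaller cover. Thus $c$ consists of exactly the true sentences below $n$. ∎

**Proof of the Theorem.** First work in $\mathsf{CT}^-[\mathsf{EA}]+\mathsf{DC}$. We must prove induction for every formula $\theta(x,\vec p)$ that is either $\Delta_0(T)$ or arithmetical. Fix $\vec p$, and assume $\theta(0,\vec p)$ and $\forall x\,(\theta(x,\vec p)\to\theta(x+1,\vec p))$. Let $a$ be arbitrary.

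It suffices to find a bounded formula $\theta^*(x)$ without $T$, possibly with parameters and elementary functions, that agrees with $\theta(x,\vec p)$ for all $x\le a$. Induction in $\mathsf{EA}$ on the formula $x\le a\to\theta^*(x)$ then gives $\theta(a,\vec p)$.

*Case 1: $\theta$ is $\Delta_0(T)$.* Terms are monotone and all quantifiers of $\theta$ are bounded. So there is a number $n$, given by a polynomial in $a$ and $\vec p$, that exceeds the value of every term in $\theta$ whenever $x\le a$ and the quantified variables lie within their bounds. Take $c$ from the Lemma for this $n$. Obtain $\theta^*$ from $\theta$ by replacing each atom $T(t)$ with $t\in c$.

*Case 2: $\theta$ is arithmetical.* Up to equivalence in $\mathsf{EA}$, we may assume that $\theta$ contains neither $<$ nor vacuous quantifiers. Let $f(x)$ be the sentence obtained from $\theta$ by substituting the numerals of $x$ and $\vec p$. The compositional axioms give the usual Tarski biconditional
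$$\theta(x,\vec p)\leftrightarrow T(f(x)),$$
by induction in the metatheory on the fixed formula $\theta$. Since $f$ is elementary, there is an $n$ with $f(x)<n$ for all $x\le a$. Take $c$ from the Lemma for this $n$, and let $\theta^*(x)$ be $f(x)\in c$.

This proves every axiom of $\mathsf{CT}_0[\mathsf{PA}]$.

Conversely, $\mathsf{CT}_0[\mathsf{PA}]$ contains $\mathsf{CT}^-[\mathsf{EA}]$, so it remains to derive $\mathsf{DC}$ in it. Given a coded list of sentences $\varphi_0,\dots,\varphi_k$, form the coded list of partial disjunctions $\delta_j=\varphi_0\vee\dots\vee\varphi_j$ for $j\le k$. The formula
$$j\le k\ \to\ \big(T(\delta_j)\leftrightarrow\exists i\le j\ T(\varphi_i)\big)$$
is $\Delta_0(T)$ with the two lists as parameters, since their codes bound their entries. It holds for $j=0$. It passes from $j$ to $j+1$ by the axiom for binary disjunction, because $\delta_{j+1}=\delta_j\vee\varphi_{j+1}$ for $j<k$. By $\Delta_0(T)$ induction it holds for $j=k$, which is $\mathsf{DC}$. ∎

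## 4. Remarks

**Why no induction for $T$ is hidden in the Lemma.** The code we want is the least cover. Had we let $\sigma_s$ say "$s$ is a cover and no earlier $t$ is a cover", then finding a true $\sigma_s$ would have required a least number principle for $T$. Our $\sigma_s$ says instead "$s$ is a cover and no earlier $\sigma_t$ holds". With this wording, (2) follows from (1) by excluded middle. We then take *any* $c$ with $\sigma_c$ true, and its minimality is a conclusion.

**Other forms of disjunction.** The Lemma does not depend on the internal structure of a disjunction. Let $U$ extend $\mathsf{CT}^-[\mathsf{PA}]$. Let $D$ be an arithmetically definable, $\mathsf{PA}$-provably total operation from nonempty lists of sentences to sentences, and suppose that $U$ proves, for all such lists,
$$T(D(\varphi_0,\dots,\varphi_k))\leftrightarrow\exists i\le k\ T(\varphi_i).$$
Redefine $\operatorname{None}(\varphi_1,\dots,\varphi_k)$ as $\neg D(0\neq0,\varphi_1,\dots,\varphi_k)$. Over $\mathsf{PA}$ the recursion needs no size estimate, and the rest of the Lemma and Case 1 apply unchanged. Hence $U$ contains $\mathsf{CT}_0[\mathsf{PA}]$. This is the corollary of [CŁW] on which the main theorem of [C2] rests (see [C2, §2.4]), so the Lemma can replace it there as well.

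## References

Numbered statements in [EP] and [CŁW] refer to the arXiv versions.

[C1] C. Cieśliński, Deflationary truth and pathologies, *Journal of Philosophical Logic* 39 (2010), 325–337.

[C2] C. Cieśliński, Nonconservativity of $CT^-+PS$ over $PA$, arXiv:2612.11590 (2026).

[CŁW] C. Cieśliński, M. Łełyk and B. Wcisło, The two halves of disjunctive correctness, *Journal of Mathematical Logic* 23 (2023), 2250026; arXiv:2108.13718.

[E] A. Enayat, Tarskian truth theories over set theory, arXiv:2604.03825 (2026).

[EP] A. Enayat and F. Pakhomov, Truth, disjunction, and induction, *Archive for Mathematical Logic* 58 (2019), 753–766; arXiv:1805.09890.

[HP] P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.

[KKL] H. Kotlarski, S. Krajewski and A. H. Lachlan, Construction of satisfaction classes for nonstandard models, *Canadian Mathematical Bulletin* 24 (1981), 283–293.

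[WŁ] B. Wcisło and M. Łełyk, Notes on bounded induction for the compositional truth predicate, *Review of Symbolic Logic* 10 (2017), 455–480.

[Y] S. Yablo, Paradox without self-reference, *Analysis* 53 (1993), 251–252.
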